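\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\li}{li}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{center}{\bfseries Minimal presentations of automorphism groups
of free groups\footnote{AMS Classification (2020): primary 20F05,
secondary 20F28, 20E36, 20J06}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3pt}

\tableofcontents

\section{Introduction}

In \cite{nielsen}, Nielsen gives a finite presentation for the
automorphism group \(\Aut(F_n)\) of the free group of rank \(n\).
B.~H.~Neumann shows in \cite{neumann} that two generators are enough
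when \(n\ge4\).  A presentation for the subgroup \(\SAut(F_n)\) of
automorphisms of determinant one is found in \cite{gersten}, and a
presentation for \(\Aut(F_n)\) by involutions is found in \cite{afv}.
In all of these, the number of relations grows with \(n\).  Heald
shows in \cite{heald} that this growth can be avoided.  The
presentations of \(\SAut(F_n)\) in that paper have a number of
relations that is bounded independently of \(n\).  The bound is larger
than 1100.

Here we find the exact number of relations that are needed when \(n\)
is large.  We show that \emph{for all sufficiently large \(n\), each of
\(\Aut(F_n)\) and \(\SAut(F_n)\) has a presentation with two
generators and three relations}.  Neither number can be lowered, since
every finite presentation of either group has more relations than
generators.  Thus the two groups have deficiency \(-1\), and they are
efficient in that they attain the homological bound of
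\cite{epstein}.  This is Theorem \ref{MainThm}.

The first two relations are used to build a large alternating group.
They are adapted from a presentation of Guralnick, Kantor, Kassabov and
Lubotzky \cite{gkkl2} for the alternating group of degree \(p+2\) that
has two generators and four relations.  From \cite{gkkl2} we take the
idea of letting an affine group permute the generators of Carmichael's
presentation, the form of the relation for the affine group, and the
replacement of two commuting generators of coprime orders by a single
generator.  Equating two relators and then disposing of a central
extension is also a known device.  See \cite{cr}.

The third relation has to do everything else.  It is a product of many
relators, and each factor is conjugated so that it involves a basis
element of \(F_n\) that is reserved for it.  A 3-cycle that moves
this basis element commutes with the remaining factors and so must
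commute with the chosen factor as well.  In this way, a single relation
yields about \(n\) commutation relations.  These determine the group up
to a central extension, and the central extension is removed by a
calculation in homology.  This part of the argument does not refer to
free groups and is recorded as Theorem \ref{CritThm}.

We do not compute how large \(n\) must be.  For \(\Out(F_n)\) we get
four relations and do not know if three will do.

\section{The group \protect\(P_0\protect\)}\label{BaseSec}

\subsection{Conventions}

Permutations and automorphisms act on the right and are composed from
left to right.  We write \(g^h=h^{-1}gh\) and \([g,h]=g^{-1}g^h\).
Homology has integer coefficients.  If \(B\subseteq\Omega\) are finite
sets, then \(\Alt(B)\) is regarded as a subgroup of \(\Alt(\Omega)\).

\subsection{Quoted facts}

We will use the following.

\begin{enumerate}
\item[(F1)] The group \(\Alt(\{1,\dots,n+2\})\) is presented by
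generators \(z_1,\dots,z_n\) and relations \(z_i^3=1\) and
\((z_iz_j)^2=1\) for \(i\ne j\), where \(z_i\) is the 3-cycle
\((i,n+1,n+2)\).  See \cite{carmichael}.
\item[(F2)] If \(|\Omega|\ge8\), then \(H_2(\Alt(\Omega))=\Z/2\).  See
\cite{schur}.
\item[(F3)] If the supports of a set of 3-cycles are the edges of a
connected hypergraph on \(B\), then the 3-cycles generate \(\Alt(B)\).
\item[(F4)] If \(Z\) is a central subgroup of \(D\), then there is an
exact sequence \[H_2(D)\to H_2(D/Z)\to Z\cap[D,D]\to0.\]  This is part
of the five term sequence.  See Section VII.6 of \cite{brown}.
\item[(F5)] The finite alternating groups have presentations in which
the numbers of generators and relations are bounded by an absolute
constant.  See \cite{gkkl1} or \cite{bclo}.
\end{enumerate}

\subsection{Some permutations}\label{PermSec}

Let \(p\) be a prime with \(p\equiv11\pmod{60}\) and let
\(q=(p-1)/2\).  Then \(q\) is divisible by 5 and is prime to 6, and
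\(-1\) is not a square modulo \(p\).  Choose an integer \(k_0\) that has
multiplicative order \(q\) modulo \(p^2\).  Its class modulo \(p\)
generates the non-zero squares in \(\F_p\).  Choose a positive integer
\(a\) with
\[3\mid a\qquad\text{and}\qquad ak_0\equiv a+1\pmod{p^2}.\]
Note that \(a\) is prime to \(p\).

Let \(\Omega=\F_p\cup\{\infty_1,\infty_2\}\) and let
\(A=\Alt(\Omega)\).  Let \(\bar t\) and \(\bar s\) fix \(\infty_1\) and
\(\infty_2\) and act on \(\F_p\) by \(i\mapsto i+1\) and \(i\mapsto
k_0i\), respectively.  Let \(\bar z=(0,\infty_1,\infty_2)\).  All three
have odd order and so lie in \(A\).  Since \(\bar s\) and \(\bar z\)
commute and have coprime orders \(q\) and 3, there is an element \(\bar
y\) with \(\bar y^3=\bar s\) and \(\bar y^q=\bar z\).

\subsection{The generators and relations}

Given letters \(t\) and \(y\), we use the abbreviations
\[s=y^3,\qquad z=y^q,\qquad c=s^q=z^3,\qquad
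z_i=z^{t^i}\quad(i\in\Z).\]
We let \(P_0\) be the group with generators \(t\) and \(y\) and
relations
\begin{align}
(t^a)^s&=t^{a+1},\label{RelA}\\
(z_0z_a^{-2})^2&=t^{ap}.\label{RelB}
\end{align}
The relations are satisfied by \(\bar t\) and \(\bar y\), so there is a
homomorphism from \(P_0\) to \(A\).  We denote it by \(g\mapsto\bar
g\).  It takes \(z_i\) to \((i,\infty_1,\infty_2)\).

\subsection{The order of \protect\(t\protect\)}

We show in two steps that both sides of \eqref{RelB} are trivial.

\begin{lemma}\label{FinOrder} The element \(t\) of \(P_0\) has finite
order prime to \(a(a+1)\), and \(t^p\) commutes with every \(z_i\).
\end{lemma}

\begin{proof} Since \(s\) commutes with \(z\), conjugating \eqref{RelB}
by \(s\) and by powers of \(t\) gives
\begin{equation}\label{RelBShift}
(z_iz_{i+d}^{-2})^2=t^{dp}
\end{equation}
for all \(i\) and for \(d\in\{a,a+1\}\).  Thus \(u=t^{a(a+1)p}\) is a
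power of each such \(z_iz_{i+d}^{-2}\) and commutes with it.  With
\(z_i'=z_i^u\), this says
\[z_i^{-1}z_i'=z_{i+d}^{-2}(z_{i+d}')^2.\]
Comparing \(d=a\) with \(d=a+1\) shows that \(z_j^{-2}(z_j')^2\) does
not depend on \(j\).  Therefore \(z_0^{-1}z_0'=z_0^{-2}(z_0')^2\), which
gives \(z_0'=z_0\).

Now \(u\) commutes with \(z\) and so with \(s^q=z^3\).  From
\eqref{RelA}, conjugation by \(s^q\) takes \(u^{a^q}\) to
\(u^{(a+1)^q}\).  These two elements are then equal, and \(t\) has
finite order \(|t|\).  Since \(t^a\) and \(t^{a+1}\) are conjugate, we
have \(\gcd(|t|,a)=\gcd(|t|,a+1)\), and both must be 1.  It follows that
\(t^p\) is a power of \(u\), and \(u\) commutes with \(z\) and with
\(t\).  \end{proof}

From this point, the subscript of \(z_i\) can be read modulo \(p\).
Note that \(|t|\) is prime to 6.  We fix a positive integer \(k\) with
\(ak\equiv a+1\) modulo \(p^2|t|\).  Then \(t^s=t^k\) and \(k\equiv
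k_0\pmod{p^2}\).  Conjugating \eqref{RelB} shows that \eqref{RelBShift}
holds whenever \(d\) is \(a\) times a power of \(k\).  Since \(-1\) is
not a square, we have the following.
\begin{enumerate}\item[\((*)\)] If \(i\ne j\) in \(\F_p\), then one of
\(j-i\) and \(i-j\) is the class of an integer \(d\) for which
\eqref{RelBShift} holds.\end{enumerate}

\begin{lemma}\label{OrderP} In \(P_0\), we have \(t^p=1\) and
\(c^4=1\), and \(c\) is central.  If \(D\) is the subgroup generated by
the \(z_i\), then \(g\mapsto\bar g\) induces an isomorphism from
\(D/\gen c\) to \(A\).  \end{lemma}

\begin{proof} Let \(\eta=t^{1-k^q}\).  This is a power of \(t^{p^2}\).
We have
\[z_i^3=t^{-i}s^qt^i=c\eta^i.\]
Setting \(i=p\) gives \(\eta^p=1\).  The formula also shows that \(c\)
commutes with every \(z_i\).  By \eqref{RelB} and Lemma \ref{FinOrder},
the element \(t^p\) is in \(D\), so \(Z=\gen{c,t^p}\) is a central
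subgroup of \(D\).

The elements \((z_iz_j)^2\) and \((z_jz_i)^2\) are conjugate, so
\((*)\) shows that the relations of (F1) hold in \(D/Z\).  Since \(D/Z\)
maps onto \(A\), it is isomorphic to \(A\).  By (F2) and (F4), the group
\(Z\cap[D,D]\) has order at most 2.

Write \([g]\) for the class of \(g\) in the abelianization of \(D\).
From \eqref{RelBShift} we have
\begin{equation}\label{AbRel}
2[z_0]-4[z_d]=d[t^p],\qquad d\in\{a,a+1\}.
\end{equation}
Subtracting one instance from the other and multiplying by 3 gives
\(-4[\eta]=3[t^p]\).  Thus \(t^{3p}\eta^4\) has order at most 2, and it
is trivial since \(|t|\) is odd.  Raising it to the power \(p\) gives
\(t^{3p^2}=1\).  Since \(|t|\) is prime to 3, we get in turn
\(t^{p^2}=1\), \(\eta=1\) and \(t^p=1\).

It follows that \(Z=\gen c\) and that \(c=s^q\) commutes with \(t\).  It
also commutes with \(y\), so it is central.  Multiplying \eqref{AbRel}
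by 3 now gives \(2[c]=0\), and so \(c^4=1\).  \end{proof}

\subsection{A product structure}\label{ProdSec}

The group \(P_0\) is generated by \(t\), \(s\) and \(z\), and each of
these normalizes \(D\).  We identify \(D/\gen c\) with \(A\).  Then
\(A\) is both a normal subgroup and a retract of \(P_0/\gen c\), so
\[P_0/\gen c=A\times T\]
where \(T\) is the kernel of \(g\mapsto\bar g\).  We write \(g_T\) for
the component of \(g\) in \(T\).  The group \(T\) is generated by
\(t_T\) and \(s_T\), and these satisfy
\begin{equation}\label{TRels}
t_T^p=s_T^q=1,\qquad t_T^{s_T}=t_T^k.
\end{equation}
Thus \(T\) is a quotient of the affine group \(\gen{\bar t,\bar s}\),
and \(T\) is the normal closure of \(s_T\).

\subsection{A change of generators}

We will replace \(t\) by a generator that has short orbits.

\begin{lemma}\label{NewGen} There is an integer \(j_0\) so that
\(x=ty^{j_0}\) has the following properties.
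\begin{enumerate}
\item[(a)] The permutation \(\bar x\) has one fixed point \(f\) and one
orbit \(\Delta\) of length 7, and all its other orbits have length 5.
\item[(b)] The image \(b\) of \(x^5\) in \(A\times T\) lies in \(A\)
and is a 7-cycle with support \(\Delta\).
\item[(c)] In \(P_0\), we have \(x^{35}=c\).
\end{enumerate}\end{lemma}

\begin{proof} Start with \(x_0=ty^{8q/5}=ts^{q/5}z\).  The permutation
\(\bar t\bar s^{q/5}\) acts on \(\F_p\) by \(i\mapsto\kappa(i+1)\) where
\(\kappa\) has order 5.  It has order 5 and has exactly one fixed point
in \(\F_p\), and that point is not 0.  Multiplying by \(\bar z\) inserts
\(\infty_1\) and \(\infty_2\) into the cycle that contains 0.  This
gives (a) for \(x_0\).  The component of \(x_0\) in \(T\) is the image
of \(\bar t\bar s^{q/5}\), so its fifth power is trivial.  This gives
(b) and shows that \(x_0^{35}=c^i\) for some \(i\).  Now let
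\(x=x_0c^l\) with \(i+35l\equiv1\pmod4\), and recall that \(c\) is a
power of \(y\).  \end{proof}

We keep the notation \(x\), \(f\), \(\Delta\) and \(b\) for the rest of
the paper.

\section{The group \protect\(P\protect\)}\label{CritSec}

\subsection{The hypotheses}\label{HypSec}

Throughout this section, \(G\) is a group that contains \(A\), and \(e\)
is an element of \(G\).  We are also given positive integers \(m\) and
\(K\) and sets \(S\subseteq B\subseteq\Omega\), where \(S\) is a union
of orbits of \(\bar x\) that contains \(f\) and is disjoint from
\(\Delta\).  We assume the following.

\begin{enumerate}
\item[(H1)] The element \(e\) commutes with \(\bar x\), we have
\(e^m=1\), and \(m\) is prime to \(35q\).
\item[(H2)] The group \(G\) is obtained from \(A\) by adding the
generator \(e\), the relations \([e,h]=1\) for
\(h\in\Alt(\Omega\setminus S)\), and relators \(\rho_1,\dots,\rho_K\)
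that are words in \(e^{\pm1}\) and the elements of \(\Alt(B)\).
\item[(H3)] With \(M=(K+2)m|B|\), we have \(p\ge10M\).
\item[(H4)] The map from \(H_2(A)\) to \(H_2(G')\) is onto, where
\(G'=[G,G]\).
\end{enumerate}

Since \(A\) is perfect and \(G\) is generated by \(A\) and \(e\), the
normal closure of \(A\) in \(G\) is \(G'\).  The quotient \(G/G'\) is a
finite cyclic group whose order \(d\) is the greatest common divisor of
the exponent sums of \(e\) in the \(\rho_i\).  We fix a product \(\rho\)
of powers of the \(\rho_i\) in which \(e\) has exponent sum \(d\).

\subsection{Adding a root}\label{RootSec}

Let \(P_1\) be the group with generators \(w\) and \(y\) and relations
\eqref{RelA} and \eqref{RelB}, in which \(t\) now stands for the word
\(w^my^{-j_0}\).  There is a homomorphism from \(P_0\) to \(P_1\) under
which \(x\) becomes \(w^m\).  The element \(c\) is a power of \(y\), and
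it is a power of \(w\) by Lemma \ref{NewGen}(c).  Thus \(c\) is central
in \(P_1\).  We let \(\Gamma_1=P_1/\gen c\).

By (H1), the abelian group \(\gen{\bar x,e}\) has an element whose
\(m\)-th power is \(\bar x\) and whose 35-th power is \(e\).  Sending
\(w\) to this element and \(y\) to \(\bar y\) defines a surjection
\[\theta:\Gamma_1\to G.\]
Its composition with the map from \(A\times T\) to \(\Gamma_1\) is the
projection to \(A\).  In particular \(A\) embeds in \(\Gamma_1\).  We
continue to write \(A\) and \(T\) for the images of these groups, and we
write \(e\) for the element \(w^{35}\) of \(\Gamma_1\).  In
\(\Gamma_1\), the element \(e\) commutes with \(x\) and satisfies
\(e^m=1\).  Since \(w\) is in \(\gen{x,e}\), the group \(\Gamma_1\) is
generated by \(A\), \(T\) and \(e\).

We let \(\Lambda\) be the subgroup of \(\Gamma_1\) generated by \(e\),
\(T\) and \(\Alt(B)\).  The words \(\rho_i\) represent elements of
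\(\Lambda\cap\ker\theta\).

\subsection{The third relator}\label{RelatorSec}

Let \(\Delta_1,\dots,\Delta_l\) be the orbits of \(\bar x\) of length 5
that are not in \(S\).  Then
\[\Omega\setminus S=\Delta\cup\Delta_1\cup\dots\cup\Delta_l,\]
and \(l\ge1\) by (H3).  Pick \(u_0\) in \(\Delta\), pick distinct points
\(u_j\) and \(u_j'\) in each \(\Delta_j\), and let
\[h_j=(u_{j-1},u_j,u_j'),\qquad1\le j\le l.\]
Let \(U\) be what is left of \(\Omega\) after removing \(\Delta\) and
all the \(u_j\) and \(u_j'\).  Then \(S\subseteq U\), and
\(|U|\ge3p/5-3\) since \(l\le(p-6)/5\).  By (H3), we have
\(|U|\ge|B|+2M\).  The hypotheses are not disturbed if \(B\) and the
letters from \(\Alt(B)\) in the \(\rho_i\) are moved by an element of
\(\Alt(\Omega\setminus S)\).  Thus we can assume from the start that
\(B\subseteq U\).

Let \((\omega_1,\beta_1),\dots,(\omega_M,\beta_M)\) be a list of the
pairs
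\[(g^{e^{-j}},\beta),\qquad
g\in\{\rho_1,\dots,\rho_K,t_T,s_T\},\quad0\le j<m,\quad\beta\in B.\]
Pick \(2M\) distinct points \(\gamma_i\) and \(\gamma_i'\) in
\(U\setminus B\) and let \(g_i=(\beta_i,\gamma_i,\gamma_i')\) for \(1\le
i\le M\).  Let
\[\omega_0=(\omega_1\cdots\omega_M)^{-1}\rho\,s_T.\]
All of \(\omega_0,\dots,\omega_M\) are in \(\Lambda\cap\ker\theta\).  We
define
\begin{equation}\label{RelC}
W=[e,h_1]\cdots[e,h_l]\,J,\qquad\text{where}\quad
J=\omega_1^{g_1}\cdots\omega_M^{g_M}\,\omega_0.
\end{equation}

Each \(h_j\) is in \(\Alt(\Omega\setminus S)\), so \(\theta(W)=1\).  Let
\(\Gamma\) be the quotient of \(\Gamma_1\) by the normal closure of
\(W\).  We use the same names for elements and subgroups of \(\Gamma_1\)
and for their images in \(\Gamma\), and we write \(\theta\) for the
induced map from \(\Gamma\) to \(G\).  The group \(A\) still embeds in
\(\Gamma\).

The next two lemmas rest on one remark.  If a product is trivial and an
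element commutes with all but one of its factors, then it commutes with
that factor too.

\subsection{The centralizer of \protect\(e\protect\)}

\begin{lemma}\label{CentE} In \(\Gamma\), the element \(e\) commutes
with \(\Alt(\Omega\setminus S)\).  \end{lemma}

\begin{proof} Let \(C\) be the group of elements of \(A\) that commute
with \(e\) in \(\Gamma\).  It contains \(b=x^5\).  It is normalized by
\(\bar x\) since \(x\) commutes with \(e\) and acts on \(A\) as \(\bar
x\) does.

The element \(J\) is in the group generated by \(e\), \(T\) and
\(\Alt(U)\).  Thus any \(\tau\in C\) whose support misses \(U\) commutes
with \(J\).  If such a \(\tau\) also commutes with \([e,h_i]\) for all
\(i\ne j\), then it commutes with \([e,h_j]\) and so with \(e^{h_j}\).
In this case, we get
\begin{equation}\label{NewCent}
\tau^{h_j^{-1}}\in C.
\end{equation}
We use this to show by induction on \(j\ge1\) that \(C\) contains
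\(\Alt(\Delta\cup\Delta_1\cup\dots\cup\Delta_j)\).

For \(j=1\), take \(\tau=b\).  Its support misses that of \(h_i\) for
\(i>1\), so \eqref{NewCent} holds.  The element \(b'=b^{h_1^{-1}}\) is
the conjugate of \(b\) by the transposition \((u_0,u_1')\).  Thus
\(b^{-1}b'\) is a 3-cycle whose support consists of \(u_1'\) and two
points of \(\Delta\).  By (F3), its conjugates under the powers of \(b\)
generate \(\Alt(\Delta\cup\{u_1'\})\).  Conjugating by powers of \(\bar
x\) and using (F3) again puts \(\Alt(\Delta\cup\Delta_1)\) in \(C\).

For \(j>1\), take \(\tau=(\delta,\delta',u_{j-1})\) where \(\delta\) and
\(\delta'\) are distinct points of \(\Delta\).  By the inductive
hypothesis, \(\tau\) is in \(C\) and \([e,h_i]=1\) for \(i<j\).  The
support of \(\tau\) misses that of \(h_i\) for \(i>j\).  Now
\eqref{NewCent} puts \((\delta,\delta',u_j')\) in \(C\), and we finish by
conjugating by powers of \(\bar x\) as before.  \end{proof}

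\subsection{Separating the factors}

Let \(N\) be the subgroup of \(\Gamma\) generated by the groups
\(A^{e^j}\) with \(0\le j<m\).

\begin{lemma}\label{Separate} The group \(N\) is the normal closure of
\(A\) in \(\Gamma\), and the kernel of \(\theta:\Gamma\to G\)
centralizes \(N\).  \end{lemma}

\begin{proof} By Lemma \ref{CentE}, the commutators in \eqref{RelC} are
trivial, so \(J=1\) in \(\Gamma\).  The same lemma shows that
\(\Lambda\) commutes with \(\Alt(\Omega\setminus B)\).

Fix distinct \(\delta\) and \(\delta'\) in \(\Delta\).  For \(1\le i\le
M\), the 3-cycle \((\delta,\delta',\gamma_i)\) commutes with \(\Lambda\)
and with every \(g_{i'}\) with \(i'\ne i\).  Thus it commutes with all
factors of \(J\) other than \(\omega_i^{g_i}\), and so with that factor
as well.  Conjugating by \(g_i^{-1}\) shows that \(\omega_i\) commutes
with \((\delta,\delta',\beta_i)\).

Let \(g\) be one of \(\rho_1,\dots,\rho_K,t_T,s_T\) and let \(0\le
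j<m\).  We have shown that \(g^{e^{-j}}\) commutes with
\((\delta,\delta',\beta)\) for every \(\beta\in B\).  It also commutes
with \(\Alt(\Omega\setminus B)\), so it centralizes \(A\) by (F3).  Thus
\(g\) centralizes each \(A^{e^j}\) and so centralizes \(N\).

Now \(N\) contains \(A\), is centralized by \(T\), and is normalized by
\(e\) since \(e^m=1\).  This makes \(N\) normal, and its centralizer is
then normal.  By (H2) and Lemma \ref{CentE}, the kernel of \(\theta\) is
the normal closure of \(\rho_1,\dots,\rho_K,t_T,s_T\), and so it lies in
this centralizer.  \end{proof}

\subsection{Identifying \protect\(\Gamma\protect\)}

\begin{prop}\label{GammaIsG} The map \(\theta:\Gamma\to G\) is an
isomorphism.  \end{prop}

\begin{proof} In \(\Gamma/N\), all elements of \(A\) are trivial and
\(W=1\) becomes \(e^ds_T=1\).  This is the purpose of the factor
\(\omega_0\).  Since \(e^m=1\) and \(s_T^q=1\) with \(m\) prime to
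\(q\), both \(e^d\) and \(s_T\) are trivial in \(\Gamma/N\).  By
\eqref{TRels}, so is \(t_T\).  Thus \(\Gamma/N\) has order at most
\(d\).  It maps onto \(G/G'\), which has order \(d\), so the kernel of
\(\theta\) is contained in \(N\).

By Lemma \ref{Separate}, the map from \(N\) to \(G'\) is a central
extension.  The group \(N\) is perfect since it is generated by copies
of \(A\).  The map from \(H_2(A)\) to \(H_2(G')\) factors through
\(H_2(N)\), so (H4) and (F4) show that the kernel is trivial.
\end{proof}

\subsection{The central element}

We must still choose a lift of \(W\) to \(P_1\).

\begin{lemma}\label{Lift} There is a lift \(\widetilde W\) of \(W\) to
\(P_1\) so that if \(P\) is the quotient of \(P_1\) by the normal
closure of \(\widetilde W\), then \(c\) is in \([P,P]\).  \end{lemma}

\begin{proof} We work additively in the abelianization of \(P_1\).
Relation \eqref{RelA} gives \(t=0\), and then \eqref{RelB} gives
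\(2qy=0\).  Thus \(c=qy\) and \(2c=0\).  Since \(c=35mw\), the subgroup
generated by \(w\) is finite and its index divides the odd number \(q\).
It follows that the abelianization has at most one element of order 2,
and so \(c\) lies in every subgroup of even order.

If \(c=0\), then any lift will do.  Otherwise, of two lifts that differ
by \(c\), at least one has even order in the abelianization, and we
choose that one.  \end{proof}

\begin{lemma}\label{CTrivial} In \(P\), we have \(c=1\).  \end{lemma}

\begin{proof} By Proposition \ref{GammaIsG}, we have \(P/\gen c=G\).
Let \(Q\) be the preimage of \(G'\) in \(P\).  Since \(G'\) is perfect,
\(Q=[Q,Q]\gen c\).  Thus \(P/[Q,Q]\) is a central extension of the
cyclic group \(G/G'\) and is abelian.  By Lemma \ref{Lift}, the element
\(c\) is in \([Q,Q]\).

From (F4), (H4) and (F2), we get \(c^2=1\).  Then the elements
\(z_i^{-2}=z_ic\) of \(Q\) have trivial cubes.  By \eqref{RelBShift},
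\((*)\) and \(t^p=1\), they satisfy the rest of the relations of (F1).
Thus the inclusion of \(A\) in \(G'\) lifts to \(Q\).  By (H4), the map
from \(H_2(Q)\) to \(H_2(G')\) is onto, and (F4) gives \(c=1\).
\end{proof}

\subsection{The presentation}

Proposition \ref{GammaIsG} and Lemma \ref{CTrivial} show that \(P\) is
isomorphic to \(G\).  We have proven the following.

\begin{thm}\label{CritThm} A group \(G\) that satisfies the hypotheses
of Section \ref{HypSec} is presented by the two generators \(w\) and
\(y\) and the three relations \eqref{RelA}, \eqref{RelB} and
\(\widetilde W=1\).  \end{thm}

\section{The groups \protect\(\Aut(F_n)\protect\) and
\protect\(\SAut(F_n)\protect\)}

\subsection{The generators}\label{AutGenSec}

Let \(F(X)\) be the free group on a finite set \(X\).  We treat the two
families together and let \(G_X\) stand either for \(\Aut(F(X))\)
throughout or for \(\SAut(F(X))\) throughout.  If \(X'\subseteq X\),
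then \(G_{X'}\) is a subgroup of \(G_X\) that fixes the elements of
\(X\setminus X'\).  Permuting the basis makes \(\Alt(X)\) a subgroup of
\(G_X\).

For \(u\) and \(v\) in \(X^{\pm1}\) with \(u\ne v^{\pm1}\), the
\emph{transvection} \(E_{u,v}\) takes \(u\) to \(uv\) and fixes the
basis elements other than \(u^{\pm1}\).  Its inverse is
\(E_{u,v^{-1}}\).  If \(u\), \(v\) and \(v'\) come from three different
basis elements, then
\begin{equation}\label{CommRel}
E_{u,v}E_{v,v'}E_{u,v}^{-1}E_{v,v'}^{-1}=E_{u,v'}.
\end{equation}
For \(u\in X\), the \emph{inversion} \(\epsilon_u\) inverts \(u\) and
fixes the rest of \(X\).  We need two results of Gersten
\cite{gersten}.

\begin{enumerate}
\item[(G1)] If \(|X|\ge3\), then \(\SAut(F(X))\) has a finite
presentation whose generators are the transvections and in which each
relation involves at most four elements of \(X\).
\item[(G2)] If \(|X|\ge5\), then \(H_2(\SAut(F(X)))=\Z/2\).
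\end{enumerate}

By \eqref{CommRel}, the group \(\SAut(F(X))\) is perfect when
\(|X|\ge3\), and so it is the commutator subgroup of \(G_X\).

The statement (G1) also holds for \(\Aut(F(X))\) if the inversions are
added to the generators.  It suffices to add the relations
\(\epsilon_u^2=1\), the relations that give the conjugate of a
transvection by an inversion, and relations that express each
\(\epsilon_u\epsilon_v\) in the transvections on three basis elements.
We will refer to the generators of these presentations as the
\emph{standard generators} of \(G_X\).  They are permuted under
conjugation by \(\Alt(X)\).

\subsection{Reducing the number of relations}

The next two lemmas follow the method of \cite{gkkl1} and \cite{heald},
in which a permutation group carries a few relations to all the others.
For \(\SAut\), the bound that underlies the second lemma is due to Heald
\cite{heald}.  We include the argument since we need the relative form
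given in the first lemma.

\begin{lemma}\label{Glue} Let \(X\) be the disjoint union of sets
\(\Sigma\) and \(Y\), and let \(B'\subseteq B\subseteq\Sigma\) with
\(|B'|\ge4\) and \(|B\setminus B'|\ge3\).  Let \(H\) be obtained from
the free product \(G_{B\cup Y}*\Alt(\Sigma)\) by identifying the two
copies of \(\Alt(B)\) and making \(G_{B'\cup Y}\) commute with
\(\Alt(\Sigma\setminus B')\).  Then the natural map from \(H\) to
\(G_X\) is an isomorphism.  \end{lemma}

\begin{proof} A standard generator \(g\) of \(G_X\) can be written as
\(g_0^h\) with \(g_0\) a standard generator of \(G_{B'\cup Y}\) and
\(h\in\Alt(\Sigma)\).  Let \(\tilde g\) be the element \(g_0^h\) of
\(H\).

To see that this is well defined, suppose that \(h\) conjugates \(g_0\)
in \(G_X\) to a standard generator \(g_1\) of \(G_{B'\cup Y}\).  Let
\(I\subseteq B'\) be the set of at most two elements of \(\Sigma\) that
are involved in \(g_0\).  Some \(h'\in\Alt(B)\) agrees with \(h\) on
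\(I\), and \(h(h')^{-1}\) is in \(\Alt(\Sigma\setminus I)\).  By (F3),
this group is generated by \(\Alt(B\setminus I)\) and
\(\Alt(\Sigma\setminus B')\), and both of these commute with \(g_0\) in
\(H\).  Thus \(g_0^h=g_0^{h'}=g_1\) in \(H\).

The assignment \(g\mapsto\tilde g\) commutes with conjugation by
\(\Alt(\Sigma)\).  On the standard generators of \(G_{B\cup Y}\), it
agrees with the given map to \(H\) since \(h\) can be taken in
\(\Alt(B)\).  Each defining relation of \(G_X\) is carried by an element
of \(\Alt(\Sigma)\) to a relation that holds in \(G_{B\cup Y}\).  Thus
the assignment extends to a homomorphism from \(G_X\) to \(H\) that is a
section of the natural map.  Its image contains \(G_{B\cup Y}\) and is
normalized by \(\Alt(\Sigma)\).  The conjugates of \(\Alt(B)\) generate
\(\Alt(\Sigma)\), so the section is onto.  \end{proof}

\begin{lemma}\label{Bounded} There is an absolute constant \(K\) so that
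if \(|X|\ge7\), then any three elements that generate \(G_X\) are the
generators of a presentation with \(K\) relators.  \end{lemma}

\begin{proof} Apply Lemma \ref{Glue} with \(Y\) empty, \(|B'|=4\) and
\(|B|=7\).  The groups \(G_{B'}\) and \(G_B\) are fixed finitely
presented groups, and every alternating group is generated by two
elements.  With (F5), this gives a presentation of \(G_X\) with a bounded
number of relators.  We pass to the given generators by adding three
relators that define them and then substituting words in them for the
old generators.  Relators can be repeated to make the count exactly
\(K\).  \end{proof}

\subsection{The choice of a prime}

We need \(p\) to be close to \(n\) and we need some control over common
divisors.  Let \(\pi(\xi;d,i)\) be the number of primes up to \(\xi\)
that are congruent to \(i\) modulo \(d\).  We use the following
consequence of the Bombieri--Vinogradov theorem (Chapter 28 of
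\cite{davenport}):
\begin{equation}\label{BV}
\sum_{d\le n^{2/5}}\ \max_{2\le\xi\le n}\ \max_{\gcd(i,d)=1}
\left|\pi(\xi;d,i)-\frac{\li\xi}{\varphi(d)}\right|
=O\left(\frac n{(\log n)^3}\right).
\end{equation}

\begin{lemma}\label{Prime} Let \(0<\varepsilon<1/4\).  For all
sufficiently large \(n\), there is a prime \(p\equiv11\pmod{60}\) with
\((1-2\varepsilon)n<p\le(1-\varepsilon)n\) and there is a
\(\nu\in\{n-p-1,\,n-p\}\) that is prime to \(7q\), where \(q=(p-1)/2\).
\end{lemma}

\begin{proof} Let \(n'\) be one of \(n-2\) and \(n-1\) that is not
divisible by 5, and let \(R\) be the product of the primes greater than
7 that divide \(n'\).  Fix a class modulo 420 that is 11 modulo 60 and
is none of 0, 1 and \(n'+1\) modulo 7.  Suppose that \(p\) is a prime in
this class and that \(p-1\) is prime to \(R\).  Then \(q\) is prime to
\(42R\) and so to \(n'\).  Thus \(\nu=n'-2q=n'+1-p\) is prime to \(q\)
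and to 7.

We count such primes in the given interval.  Their number is
\(\sum_{d\mid R}\mu(d)N_d\), where \(N_d\) is the number of primes in
the interval that lie in the fixed class and are 1 modulo \(d\).  Let
\(L=\li((1-\varepsilon)n)-\li((1-2\varepsilon)n)\).  We replace each
\(N_d\) by \(L/\varphi(420d)\).  By \eqref{BV}, the total error from the
\(d\le n^{1/3}\) is \(O(n/(\log n)^3)\).  For \(d>n^{1/3}\), both
quantities are at most \(n^{2/3+o(1)}\), and \(R\) has \(n^{o(1)}\)
divisors.  Thus the count is
\[\frac L{\varphi(420)}\prod_{\ell\mid R}\left(1-\frac1{\ell-1}\right)
+O\left(\frac n{(\log n)^3}\right)\]
where \(\ell\) runs over primes.  There are at most \(\log_2n\) factors
in the product and the \(i\)-th is at least \(i/(i+1)\), so the product
is at least \(1/(1+\log_2n)\).  Since \(L\) is asymptotic to
\(\varepsilon n/\log n\), the count is positive for large \(n\).
\end{proof}

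\subsection{The element \protect\(e\protect\)}\label{ESec}

Take \(K\) from Lemma \ref{Bounded} and let
\(\varepsilon=1/(3000(K+2))\).  Let \(n\) be large and take \(p\) and
\(\nu\) from Lemma \ref{Prime}.  We use the objects of Section
\ref{BaseSec} for this \(p\).  Let \(r=n-p-1\).  As a basis of \(F_n\),
we take the disjoint union \(X=\Omega\cup Y\) where
\(Y=\{v_1,\dots,v_{r-1}\}\).  We write \(v_0\) for the fixed point \(f\)
of \(\bar x\).

Let \(\phi\) be the automorphism that fixes \(\Omega\setminus\{f\}\),
takes \(v_i\) to \(v_{i+1}\) for \(0\le i<r-1\), and takes \(v_{r-1}\)
to
\[\begin{cases}v_0,&\nu=r,\\
(v_0v_1\cdots v_{r-1})^{-1},&\nu=r+1.\end{cases}\]
In the second case, \(\phi\) takes \((v_0v_1\cdots v_{r-1})^{-1}\) to
\(v_0\).  Thus \(\phi^\nu=1\) in both cases.

Pick four orbits of \(\bar x\) of length 5 and call their points
\(a_i\), \(b_i\), \(c_i\) and \(d_i\), with \(i\in\Z/5\), so that \(\bar
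x\) raises subscripts by one.  Let \(S\) consist of these points and
\(f\), so that \(|S|=21\).  Let \(\psi\) be the automorphism given by
\[a_i\mapsto a_ib_i,\qquad b_i\mapsto b_i^{-1},\qquad c_i\mapsto
c_i^{-1},\qquad d_i\mapsto d_i^{\pm1}\]
that fixes the rest of \(X\).  The same sign is used for all five
\(d_i\).  Then \(\psi^2=1\), and \(\psi\) commutes with \(\phi\).

We let \(e=\phi\psi\) and \(m=2\nu\).  Changing the sign changes the
determinant of \(e\).  We choose the sign to make the determinant \(1\)
if \(G_X\) is \(\SAut(F(X))\) and \(-1\) if \(G_X\) is \(\Aut(F(X))\).
Both \(\phi\) and \(\psi\) commute with \(\bar x\) and with
\(\Alt(\Omega\setminus S)\), so the same is true of \(e\).  Also
\(e^m=1\).

\subsection{What \protect\(e\protect\) generates}

\begin{lemma}\label{Generate} If \(S\subseteq B\subseteq\Omega\) and
\(|B|\ge23\), then \(e\) and \(\Alt(B)\) generate \(G_{B\cup Y}\).
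\end{lemma}

\begin{proof} Let \(H\) be the subgroup of \(G_{B\cup Y}\) that they
generate.  By the choice of determinant, it is enough to show that \(H\)
contains all transvections on \(B\cup Y\).  Let \(\kappa\) and
\(\kappa'\) be distinct points of \(B\setminus S\).

We start with the transvections on \(B\).  An element \(h\) of
\(\Alt(B\setminus\{f\})\) commutes with \(\phi\), so
\([e,h]=\psi\psi^h\).  With \(h=(c_0,\kappa,\kappa')\), this is
\(\epsilon_{c_0}\epsilon_\kappa\).  Conjugating by \(\Alt(B)\) puts every
product of two inversions on \(B\) in \(H\).  With
\(h=(a_0,\kappa)(b_0,\kappa')\), we get
\[\epsilon_{b_0}\epsilon_{\kappa'}[e,h]
=E_{a_0,b_0}E_{\kappa,\kappa'}.\]
Thus \(H\) contains \(E_{u,v}E_{u',v'}\) for any four distinct elements
of \(B\).  For seven distinct elements of \(B\), a commutator of
\(E_{u,v}E_{u_1,u_2}\) and \(E_{v,v'}E_{u_3,u_4}\) is \(E_{u,v'}\) by
\eqref{CommRel}.  Conjugating by products of two inversions now gives all
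transvections on \(B\).

The automorphism \(e\) fixes \(\kappa\) and preserves the subgroup
generated by the rest of \(X\).  Thus conjugation by \(e^i\) takes
\(E_{\kappa^{\pm1},v_0}\) to \(E_{\kappa^{\pm1},v_i}\), and these are in
\(H\) for \(0\le i<r\).  By \eqref{CommRel}, so are the \(E_{v_0,v_i}\)
for \(0<i<r\).  It follows that \(H\) contains every automorphism that
multiplies \(v_0\) on the right by an element of
\(\gen{\kappa,v_1,\dots,v_{r-1}}\) and fixes the rest of \(X\).

We show by induction on \(i\) that \(E_{v_i^\delta,\kappa}\) is in \(H\)
for \(\delta=\pm1\) and \(0\le i<r\).  This is known for \(i=0\).  For
\(i>0\), let \(g\) be the conjugate of \(E_{v_{i-1}^\delta,\kappa}\) by
\(e\).  Then \(g\) is in \(H\), it takes \(v_i^\delta\) to
\(v_i^\delta\kappa\), and it fixes the image under \(e\) of each basis
element other than \(v_{i-1}\).  Thus \(g\) fixes
\(\Omega\setminus\{f\}\) and \(Y\setminus\{v_i\}\), and it fixes either
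\(v_0\) or \(v_0v_1\cdots v_{r-1}\).  In both cases,
\(gE_{v_i^\delta,\kappa}^{-1}\) is an automorphism of the type described
at the end of the previous paragraph.  This completes the induction.

Now \(H\) contains all transvections on \(B\cup Y\) that involve
\(\kappa\), and \eqref{CommRel} gives the others.  \end{proof}

\subsection{Homology}

\begin{lemma}\label{Homology} The map from \(H_2(A)\) to \(H_2(G_X)\) is
not zero.  \end{lemma}

\begin{proof} If \(g\) in \(G_X\) acts on the abelianization of \(F(X)\)
by the matrix \(M_g\), then sending \(g\) to the block sum of \(M_g\) and
\(\det M_g\) defines a homomorphism to \(SL_{n+1}(\mathbf R)\).  Pulling
back the universal cover gives a central extension of \(G_X\) by
\(\Z/2\).

Take four points of \(\Omega\) and call them 1, 2, 3 and 4.  The
commuting permutations \((1,2)(3,4)\) and \((1,3)(2,4)\) have images that
are simultaneously conjugate to the diagonal matrices with entries
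\((-1,-1,1,1,\dots,1)\) and \((1,-1,-1,1,\dots,1)\).  The lifts of these
two matrices to the spin group do not commute.  Thus the class of the
extension is non-zero on the torus that the two permutations define in
\(H_2(A)\).  \end{proof}

\subsection{The presentation}

\begin{thm}\label{MainThm} For all sufficiently large \(n\), each of
\(\Aut(F_n)\) and \(\SAut(F_n)\) has a presentation with two generators
and three relations.  Every finite presentation of either group has at
least two generators and has more relations than generators.  \end{thm}

\begin{proof} We check the hypotheses of Section \ref{HypSec} for
\(G=G_X\), with \(K\), \(S\), \(e\) and \(m\) as in Section \ref{ESec}.
Choose \(S\subseteq B'\subseteq B\subseteq\Omega\) with \(|B'|=23\) and
\(|B|=26\).

The number \(q\) is odd and divisible by 5, so \(m=2\nu\) is prime to
\(35q\) by Lemma \ref{Prime}.  The rest of (H1) is noted in Section
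\ref{ESec}.

By Lemmas \ref{Generate} and \ref{Bounded}, the group \(G_{B\cup Y}\) is
presented by \(e\) and two generators of \(\Alt(B)\) with relators
\(\rho_1,\dots,\rho_K\).  Let \(G^*\) be the group that is described in
(H2) using these relators.  It maps to \(G_X\), and there is a
homomorphism from \(G_{B\cup Y}\) to \(G^*\) that is the identity on
\(e\) and on \(\Alt(B)\).  By Lemma \ref{Generate}, the group
\(G_{B'\cup Y}\) is generated by \(e\) and \(\Alt(B')\), so its image in
\(G^*\) commutes with \(\Alt(\Omega\setminus B')\).  Lemma \ref{Glue} now
gives a surjection from \(G_X\) to \(G^*\) whose composition with the map
to \(G_X\) is the identity.  This proves (H2).

We have \(m\le2(n-p)<4\varepsilon n\), so
\[10M=260(K+2)m<1040(K+2)\varepsilon n<n/2<p.\]
This is (H3).  Since \(G'=\SAut(F(X))\), hypothesis (H4) follows from
(G2) and Lemma \ref{Homology}.  Theorem \ref{CritThm} now gives the first
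sentence.

For the second, take a presentation of \(G\) with \(i\) generators and
\(j\) relations.  We have \(i\ge2\) since \(G\) is not cyclic.  The
abelianization of \(G\) is finite, so the second homology of the
presentation complex is free abelian of rank \(j-i\).  It maps onto
\(H_2(G)\), which is not zero by Lemma \ref{Homology}.  Thus \(j>i\).
\end{proof}

\section{Outer automorphisms}

The inner automorphisms of \(F_n\) form the normal closure of a single
element of \(\Aut(F_n)\).  Thus for large \(n\), the group \(\Out(F_n)\)
has a presentation with two generators and four relations.  The
homomorphism in the proof of Lemma \ref{Homology} factors through
\(\Out(F_n)\), so the deficiency of \(\Out(F_n)\) is either \(-1\) or
\(-2\).

Our method does not decide between the two.  A relator can be made part
of the word \(J\) in \eqref{RelC} only if it leaves many basis elements
alone, and a non-trivial inner automorphism moves all but at most one of
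them.

We also have no information about small \(n\).  The lower bound in
Theorem \ref{MainThm} holds for every \(n\ge4\) by the same proof.  It is
natural to ask whether three relations suffice throughout that range.

\end{document}
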